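\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cU{\mathcal{U}}
\newcommand\cA{\mathcal{A}}
\newcommand\cW{\mathcal{W}}
\newcommand\cO{\mathcal{O}}
\newcommand\bk{\mathbf{k}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fr{\mathfrak{r}}
\newcommand\fs{\mathfrak{s}}
\newcommand\negl{\mathcal{O}(\lambda^{-\infty})}
\newcommand\rapid{\mathcal{O}(\lambda^{-\infty}\langle\mu\rangle^{-\infty})}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
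\newtheorem*{assumptionH}{Assumption H}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Failure of Observability in Negative Curvature]{Failure of Observability for Schr\"odinger Equations on Covers of Negatively Curved Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a closed three-manifold $M$ of negative sectional curvature and a Riemannian cover $X\to M$ on which the Schr\"odinger equation is not observable, in any time, from the preimage of a nonempty open set $\Omega\subset M$. The complement of $\Omega$ may have arbitrarily small volume. Given any polynomial accuracy, the metric can be chosen so that finite covers of $M$ carry quasimodes of that accuracy which vanish above $\Omega$ and concentrate on a totally geodesic surface. Thus the uniform semiclassical control estimate known for covers of hyperbolic surfaces is false for negatively curved manifolds of dimension three. The main ingredient is a refocusing theorem: on a suitable flat Hilbert bundle over a compact hyperbolic surface, a wave packet evolves into its own time reversal in logarithmic time.
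\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the Schr\"odinger equation on a complete connected Riemannian manifold $(X,g)$:
\begin{equation}\label{schr}
i\partial_tu+\Delta_gu=0\quad\text{in }(0,\infty)\times X,\qquad u|_{t=0}=u_0\in L^2(X).
\end{equation}

\begin{definition}
Let $S\subset X$ be open and $T>0$. We call \eqref{schr} \emph{observable from $S$ in time $T$} if there is $C>0$ such that
\begin{equation}\label{obs}
\|u_0\|_{L^2(X)}^2\le C\int_0^T\|e^{it\Delta_g}u_0\|_{L^2(S)}^2\,dt\qquad\text{for all }u_0\in L^2(X).
\end{equation}
\end{definition}

By duality, \eqref{obs} says that the equation is exactly controllable from $S$. On a closed manifold it holds when every geodesic meets $S$. Negative curvature is expected to make this condition unnecessary, because a wave cannot follow unstable geodesics for long. On closed negatively curved surfaces, every nonempty open set does observe \cite{Jin,DJN}. We show that this expectation is wrong in dimension three, once covering spaces are allowed.

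\subsection{Problem setting}

We work in the setting of Fu, Gong and Wang \cite{FGW}. Let $M$ be a closed Riemannian manifold, $\pi:X\to M$ a Riemannian cover, and $S=\pi^{-1}(\Omega)$ with $\Omega\subset M$ open and nonempty. When $M$ is a hyperbolic surface, they prove for small $h$ that
\begin{equation}\label{control}
\|u\|_{L^2(X)}\le C\Big(\|u\|_{L^2(\pi^{-1}(\Omega))}+\frac{|\log h|}{h}\|(-h^2\Delta_g-I)u\|_{L^2(X)}\Big),
\end{equation}
with constants that do not depend on the cover. They deduce \eqref{obs} for normal covers with virtually Abelian deck group. They conjecture \eqref{obs} for all covers, with a constant depending only on $M,\Omega,T$, and they expect their results to persist on surfaces of variable negative curvature.

For higher dimensions, Dyatlov \cite[\S4]{Dya} conjectured that on every closed manifold with Anosov geodesic flow, each semiclassical measure has full support and has a Liouville component. On surfaces, full support is proved through the microlocal form of \eqref{control}. The two lines of work meet in the following question.

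\begin{question}\label{question}
Let $M$ be a closed manifold of negative sectional curvature and let $\Omega\subset M$ be open and nonempty. Do \eqref{control} and \eqref{obs}, with $S=\pi^{-1}(\Omega)$, hold on every Riemannian cover of $M$?
\end{question}

\subsection{Main results}

We answer both parts of Question \ref{question} in the negative. Our examples start from the following data, which exist by \cite{Mil}.

\begin{assumptionH}
$(M,g_0)$ is a closed connected oriented hyperbolic three-manifold, and $\Sigma\subset M$ is an embedded closed connected oriented totally geodesic surface.
\end{assumptionH}

\begin{theorem}\label{thm-obs}
Under Assumption H, there are a metric $g$ on $M$ of negative sectional curvature, a compact set $\cK\subset M$ of measure zero and a non-compact Riemannian cover $\pi:X\to(M,g)$ with the following property. Let $\Omega\subset M$ be any open set whose closure is disjoint from $\cK$, and let $T>0$. Then \eqref{schr} is not observable from $\pi^{-1}(\Omega)$ in time $T$. Moreover, no single constant $C$ makes \eqref{obs} hold for the preimages of $\Omega$ in all finite normal covers of $(M,g)$.
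\end{theorem}

\subsubsection{Quasimodes concentrating on a surface}

Theorem \ref{thm-obs} follows from a construction of quasimodes.

\begin{theorem}\label{thm-quasi}
Under Assumption H, let $A\ge1$. There are a metric $g$ of negative sectional curvature, equal to $g_0$ outside a prescribed neighborhood of $\Sigma$, for which $\Sigma$ is totally geodesic, and a geodesic $\sigma$ asymptotic to $\Sigma$ in both directions, such that the following holds with $\cK=\Sigma\cup\sigma$.
\begin{itemize}
\item[(a)] Let $\cU$ be a neighborhood of $\cK$. For every large $\lambda$ there are a finite normal cover $\pi_\lambda:M_\lambda\to M$ and $u_\lambda\in C^\infty(M_\lambda)$ with
\begin{equation}\label{quasi}
\|u_\lambda\|_{L^2}=1,\qquad\supp u_\lambda\subset\pi_\lambda^{-1}(\cU),\qquad\|(\Delta_g+\lambda^2)u_\lambda\|_{L^2}\le\lambda^{-A}.
\end{equation}
As $\lambda\to\infty$, the mass of $u_\lambda$ above the complement of any fixed neighborhood of $\Sigma$ tends to zero.
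\item[(b)] One non-compact cover $X\to M$ carries functions with all these properties, along a sequence $\lambda_j\to\infty$ and for neighborhoods $\cU_j$ shrinking to $\cK$.
\end{itemize}
\end{theorem}

The semiclassical measures of these quasimodes on $S^*M$ are flow invariant and project into $\Sigma$, so they are supported on $S^*\Sigma$. They have neither full support nor a Liouville component. We record three further consequences.

\begin{corollary}\label{cor-main}
Let $g,\cK,X$ be as in Theorem \ref{thm-quasi}, and let $\Omega$ be a nonempty open set with $\overline\Omega\cap\cK=\varnothing$.
\begin{itemize}
\item[(a)] The estimate \eqref{control} fails on $X$, even with $h^{-A}$ in place of $|\log h|/h$ and with an arbitrary function of $h$ in front of the observation term.
\item[(b)] If $0\le a\in C_0^\infty(\Omega)$, the energy of solutions of $(\partial_t^2-\Delta_g+(a\circ\pi)\partial_t)v=0$ on $X$ admits no bound $Ce^{-ct}\|(v,\partial_tv)|_{t=0}\|^2_{H^2\times H^1}$ with $c>0$.
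\item[(c)] Either observability does not always lift from a closed manifold to its covers, which answers the lifting question of \cite[\S1.1]{FGW} negatively, or the closed manifold $(M,g)$ is not observable from $\Omega$ in any time.
\end{itemize}
\end{corollary}

\subsubsection{Refocusing on flat Hilbert bundles}

The analytic core of the paper is a statement in constant curvature. Write $\Sigma=\Lambda\backslash\HH$, where $\HH$ is the hyperbolic plane. A unitary representation $\rho$ of $\Lambda$ on $\cH$ defines a flat Hilbert bundle $F^\rho$, whose sections are the $\rho$-equivariant maps $\HH\to\cH$. Let $\Delta^\rho$ be its Laplacian and $D_\rho=\sqrt{-\Delta^\rho}$. For $\psi\in C_0^\infty(\HH)$ and $e\in\cH$ we form the section
\begin{equation}\label{per}
P_\rho(\psi,e)(z)=\sum_{\gamma\in\Lambda}\psi(\gamma^{-1}z)\rho(\gamma)e .
\end{equation}

\begin{theorem}\label{thm-refocus-intro}
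Let $\Sigma$ be a closed oriented hyperbolic surface and $A\ge1$. There is $C=C(\Sigma,A)$ with the following property. If $\psi$ is a Gaussian packet of frequency $\lambda$ (Definition \ref{def-packet}), $\lambda$ is large and $C\log\lambda\le L\le\lambda$, then there are a unitary representation $\rho$ and orthonormal vectors $e,e'$ with
\[
\big\|e^{-iLD_\rho}P_\rho(\psi,e)-P_\rho(\overline\psi,e')\big\|_{L^2(\Sigma;F^\rho)}\le\lambda^{-A}.
\]
\end{theorem}

Here is why this is true. Cut $\Sigma$ along a closed geodesic. A wave that has travelled a distance $C\log\lambda$ in $\HH$ crosses a very large number of lifts of the cut. Summed over these lifts, its correlations depend only on its spectral distribution. The same holds for a wave converging to a point. Since $\psi$ and $\overline\psi$ have the same spectral distribution, a unitary map of the fiber, inserted along the cut, turns the diverging wave into the converging one.

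To pass to dimension three, we deform $g_0$ so that geodesics near $\Sigma$ move away from it at a very small exponential rate $\varepsilon$. A Gaussian beam sent almost along $\sigma$ then approaches $\Sigma$, travels beside it for a distance $L\approx(8\varepsilon)^{-1}\log\lambda$, and is reflected. Without a twist it would by then have spread over $\Sigma$, and it would leave in all directions. For small $\varepsilon$ there is enough time to refocus it, so that it leaves along the path by which it came. Doing this at both ends of $\sigma$ traps the beam between two mirrors. Finally, we approximate the representation by representations of finite quotients of $\pi_1(M)$.

\begin{remark}
The scope of these results is as follows.
\begin{itemize}
\item[(a)] We construct quasimodes on covers, not eigenfunctions on $M$. Dyatlov's conjectures, and observability on $(M,g)$ itself, are not decided here. Theorem \ref{thm-quasi} shows that they cannot be proved by estimates which, like \eqref{control}, are uniform over finite covers and apply to quasimodes of a fixed polynomial accuracy.
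\item[(b)] Some sectional curvatures of $g$ equal $-\varepsilon^2$, with $\varepsilon$ small depending on $A$. Nothing is claimed about constant or tightly pinched curvature. We treat only dimension three, and we do not claim that $X$ is a normal cover.
\end{itemize}
\end{remark}

\subsection{Comments on history}

Lebeau \cite{Leb} proved that geometric control implies \eqref{obs} on compact manifolds. On flat tori every nonempty open set suffices \cite{Jaf,AM}. In negative curvature, Anantharaman and Rivi\`ere \cite{AR} obtained observability when the uncontrolled geodesics form a thin set. On surfaces this condition was removed by Dyatlov and Jin \cite{DJ}, Jin \cite{Jin}, and Dyatlov, Jin and Nonnenmacher \cite{DJN}, using the fractal uncertainty principle of Bourgain and Dyatlov \cite{BD}. In higher dimensions, the support of a semiclassical measure contains the cosphere bundle of a totally geodesic submanifold on complex hyperbolic manifolds \cite{ADM} and on real hyperbolic manifolds \cite{KM}. The latter result rests on Cohen's uncertainty principle \cite{Coh}. For periodic observation sets on non-compact spaces, see \cite{Wun,Tau} in the Euclidean case and \cite{FGW} in the hyperbolic case.

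In the opposite direction, Brooks \cite{Bro}, Eswarathasan and Nonnenmacher \cite{EN}, and Eswarathasan and Silberman \cite{ES} built quasimodes that scar on closed geodesics or on totally geodesic submanifolds. These are the closest predecessors of Theorem \ref{thm-quasi}. They live on a fixed manifold, but their error is of order $\lambda/\log\lambda$, whereas our obstruction to \eqref{obs} needs an error $o(1)$. For quantum cat maps, Faure, Nonnenmacher and De Bi\`evre \cite{FNB} obtained scarred eigenstates from revivals at logarithmic times, and Kelmer \cite{Kel} found semiclassical measures carried by proper submanifolds. Theorem \ref{thm-refocus-intro} provides a geometric substitute for such revivals. We know of no earlier negatively curved example in which observability from a periodic open set fails.

Several tools are borrowed. The picture of a time reversal mirror comes from acoustics \cite{BF}. We deform representations by bending \cite{JM}, with a gluing map given by a form of Uhlmann's theorem \cite{Uhl}. Extending positive definite data along a tree is familiar for free groups \cite{BT}. Lemma \ref{lem-escape} is modelled on Haagerup's inequality \cite{Haa}, and Lemma \ref{lem-equi} uses the counting method of \cite{DRS,EM}. The change of metric is a warping of the kind used in \cite{GT}.

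\subsection{Notations}

\begin{itemize}
\item The frequency $\lambda$ is always large, and most objects depend on it. A quantity is \emph{negligible}, written $\negl$, if it is $\cO(\lambda^{-j})$ for every $j$.
\item No constant or threshold depends on a representation. In Sections \ref{sec-waves} and \ref{sec-refocus}, the constants $C,c>0$ depend only on $\Sigma$, except in Section \ref{sec-packets}. Thresholds for $\lambda$, and constants in $\negl$, may depend on the families under consideration.
\item $G=\mathrm{PSL}_2(\R)$ acts on functions by $g\phi=\phi\circ g^{-1}$. Its Haar measure gives $\Lambda\backslash G$ volume one. We write $(f,\phi)=\int_\HH f\phi$ for the bilinear pairing, and $D=\sqrt{-\Delta}$ on $L^2(\HH)$.
\end{itemize}

Section \ref{sec-waves} collects facts about waves on hyperbolic surfaces, and Section \ref{sec-refocus} proves the refocusing theorem. Section \ref{sec-collar} defines the metric and computes the reflection by $\Sigma$. Section \ref{sec-quasi} builds quasimodes on flat Hilbert bundles, and Section \ref{sec-proof} transfers them to covers.

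\section{Waves on flat Hilbert bundles}\label{sec-waves}

In this section and the next, $\Sigma=\Lambda\backslash\HH$ is a closed oriented hyperbolic surface. Fix two disjoint simple closed geodesics $\mathsf c_1,\mathsf c_2$. Fix $0<w<1/20$ such that $20w$ is less than the injectivity radius of $\Sigma$, and less than the distance between any two components of the preimage of $\mathsf c_1\cup\mathsf c_2$ in $\HH$. If $\psi$ is supported in a ball of radius $10w$, then $\|P_\rho(\psi,e)\|=\|\psi\|\|e\|$.

\subsection{Spectral multipliers}

A family $q\in C_0^\infty((\lambda/2,2\lambda))$ is \emph{slow} if $|q^{(j)}|\le C_j\lambda^{C_0-j/4}$ for some $C_0$ and all $j$. Write $q(\mu)=\int\widehat q(s)e^{-is\mu}ds$. Take $\zeta\in C_0^\infty((-w,w))$ equal to $1$ near $0$, and put
\begin{equation}\label{flat}
q_t^\flat(\mu)=2\int\zeta(s)\widehat q(s)\cos((s+t)\mu)\,ds,\qquad q^\flat=q_0^\flat .
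\end{equation}
If $q$ is slow, then $(1-\zeta)\widehat q$ is negligible in the Schwartz space. Hence, uniformly in $t$,
\begin{equation}\label{flaterror}
q^\flat_t(\mu)=e^{-it\mu}q(\mu)+\rapid,\qquad\mu\ge0 .
\end{equation}
By finite propagation speed, $q_t^\flat(D)$ enlarges supports by at most $|t|+w$, and
\begin{equation}\label{commute}
q_t^\flat(D_\rho)P_\rho(\psi,e)=P_\rho(q_t^\flat(D)\psi,e).
\end{equation}
Throughout, $\chi(\mu)\in[0,1]$ is a fixed smooth function of $\mu/\lambda$, compactly supported in $(\lambda/2,2\lambda)$ and equal to $1$ on $[3\lambda/4,3\lambda/2]$.

We recall some harmonic analysis on $\HH$; see \cite{Hel}. The kernel of $q(D)$ is $\int q(\mu)\varphi_\mu(d(z,z'))\,d\mathsf P(\mu)$, where the Plancherel measure satisfies $d\mathsf P\le C\mu\,d\mu$. The spherical functions obey $|\varphi_\mu|\le\Xi$, where $\Xi(d)\asymp(1+d)e^{-d/2}$ is the spherical function at the bottom of the spectrum. The mean of $\Xi(d(\cdot,z'))$ over the circle of radius $r$ about $z$ equals $\Xi(r)\Xi(d(z,z'))$.

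For $\phi\in C_0^\infty(\HH)$, the \emph{spectral density} $m_\phi\ge0$ is defined by
\begin{equation}\label{density}
\int_G|(f,g\phi)|^2\,dg=\langle m_\phi(D)f,f\rangle,\qquad f\in L^2(\HH).
\end{equation}
The left side is $G$-invariant, so it is indeed given by a function of $D$. Testing on the kernel of $q(D)$ shows that $\|q(D)\phi\|^2=\area(\Sigma)\int|q|^2m_\phi\,d\mathsf P$. In particular $m_{\overline\phi}=m_\phi$ and $m_{q^\flat(D)\phi}=|q^\flat|^2m_\phi$.

\subsection{Cutting the surface}

Let $\mathsf c$ be one of $\mathsf c_1,\mathsf c_2$. Its lifts, called \emph{walls}, cut $\HH$ into closed convex \emph{pieces}. The adjacency graph of the pieces is a tree. The group $\Lambda$ acts transitively on the walls, and no element exchanges the two sides of a wall. Each piece $v$ is the convex hull of the limit set of a convex cocompact group of infinite covolume. Such a group has critical exponent less than $1$ \cite{Pat}. So there is $\delta\in(0,1)$ such that, for all $p\in\HH$ and $k\ge0$,
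\begin{equation}\label{growth}
v\cap B(p,k)\text{ is covered by }Ce^{\delta k}\text{ unit balls}.
\end{equation}
For $R\ge1$ put $\cN_v=\{p:d(p,v)\le R+2\}$. Waves leave this set in logarithmic time.

\begin{lemma}\label{lem-escape}
For $2\le L\le\lambda$,
\[
\|1_{\cN_v}\chi(D)e^{\pm iLD}1_{\cN_v}\|_{L^2\to L^2}\le C\lambda^2L^2e^{2R-(1-\delta)L/2}+\negl .
\]
\end{lemma}

\begin{proof}
By taking adjoints we may choose the minus sign. Let $\widetilde D=(D^2-1/4)^{1/2}$. Since $L\le\lambda$, we have $\chi(D)e^{-iLD}=q(\widetilde D)e^{-iL\widetilde D}$ with $q$ slow and $|q|\le1$. Up to a negligible operator, this equals $q_L^\flat(\widetilde D)$. The kernel of $\sin(t\widetilde D)/\widetilde D$ is $(2\sqrt2\pi)^{-1}(\cosh t-\cosh d)_+^{-1/2}$ \cite{LP}. Integrating by parts once in \eqref{flat}, we find that the kernel of $q_L^\flat(\widetilde D)$ is bounded by $C\lambda^2e^{-L/2}1_{\{d\le L+1\}}$.

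Fix $o\in\HH$. We apply Schur's test with the weight $\varpi(z)=e^{-\delta d(z,o)/2}$. For $z,z'\in\HH$ set
\[
j=\tfrac12\big(d(z,z')+d(z,o)-d(z',o)\big),\qquad k=d(z,z')-j .
\]
Then $\varpi(z')=\varpi(z)e^{\delta(j-k)/2}$. Triangles are thin, so $z'$ lies within $k+C$ of the point of $[z,o]$ at distance $j$ from $z$. By \eqref{growth}, $\area(\cN_v\cap B(p,k))\le Ce^{2R+\delta k}$ for every $p$. Summing over the integer parts of $j$ and $k$ gives
\[
\int_{\cN_v\cap B(z,L+1)}\varpi(z')\,dz'\le C\varpi(z)\sum_{j+k\le L+1}e^{2R+\delta(j+k)/2}\le CL^2e^{2R+\delta L/2}\varpi(z).\qedhere
\]
\end{proof}

\subsection{Matching two families of vectors}

The gluing maps will come from the following equivariant form of Uhlmann's theorem.

\begin{lemma}\label{lem-uhl}
Let $J,J':\mathcal E\to\cH$ be bounded operators that intertwine two unitary representations of a group. If $\|J^*J-J'^*J'\|\le\eta^2$, there is a unitary $W$ on $\cH\oplus\cH$, commuting with the group, such that $\|W(J'x,0)-(Jx,0)\|\le2\eta\|x\|$ for all $x$.
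\end{lemma}

\begin{proof}
Take polar decompositions $J=U|J|$ and $J'=U'|J'|$. Operator monotonicity of the square root gives $\||J|-|J'|\|\le\eta$. The contraction $W_0=UU'^*$ commutes with the group, and $W_0J'=U|J'|$. Thus $\|W_0J'-J\|\le\eta$ and
\[
\|(1-W_0^*W_0)^{1/2}J'x\|=\|(1-U^*U)|J'|x\|=\|(1-U^*U)(|J'|-|J|)x\|\le\eta\|x\|.
\]
Let $W$ be the unitary dilation
\[
W=\begin{pmatrix}W_0&(1-W_0W_0^*)^{1/2}\\(1-W_0^*W_0)^{1/2}&-W_0^*\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Refocusing of waves}\label{sec-refocus}

In this section we prove Theorem \ref{thm-refocus-intro}. We first treat sources whose spectral density is constant on the relevant frequencies.

Let $o\in\HH$, and let $\kappa$ be slow, supported in $[3\lambda/4,3\lambda/2]$, with $|\kappa|\le1$. We call a family $\phi\in C_0^\infty(B(o,2w))$ \emph{admissible} if
\begin{equation}\label{adm}
m_\phi\le1,\qquad|\kappa|^2(1-m_\phi)=\negl,\qquad(1-\chi)^2m_\phi=\rapid .
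\end{equation}
In that case $\|\phi\|\le C\lambda$ and $\|\phi\|_{H^1}\le C\lambda^2$.

\begin{theorem}\label{thm-refocus}
For $A\ge1$ there is $C_A=C_A(\Sigma)$ with the following property. If $\phi,\phi'$ are admissible for the same $o$ and $\kappa$, and $C_A\log\lambda\le L\le\lambda$, then for large $\lambda$ there are a unitary representation $\rho$ of $\Lambda$ on a separable Hilbert space and orthonormal vectors $e,e'$ with
\[
\big\|\kappa(D_\rho)\big(e^{-iLD_\rho}P_\rho(\phi,e)-P_\rho(\phi',e')\big)\big\|\le\lambda^{-A}.
\]
\end{theorem}

After translating by $\Lambda$, we may assume that $o$ lies in a fixed compact set. We cut along whichever of $\mathsf c_1,\mathsf c_2$ has all its lifts at distance at least $10w$ from $o$. Let $v_0$ be the piece containing $o$. With $\Upsilon(x)=\min(1,\max(0,1-x))$, define the weights
\[
\theta_v(p)=\Upsilon(d(p,v)-R).
\]
Let $\bk(t,z)\in L^2(\HH)$ be the kernel of $e^{-itD}\kappa(D)$ with the first variable frozen at $z$. Define $\bk^\flat(t,z)$ in the same way from $\kappa_t^\flat(D)$. Both solve the wave equation in $(t,z)$ and are $G$-equivariant. Their derivatives of order $j\le2$ have $L^2$ norm at most $C\lambda^{1+j}$.

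\subsection{Equidistribution across a wall}

\begin{lemma}\label{lem-equi}
Let $v,v'$ share the wall $\ell$, and put $\vartheta=\theta_v-\theta_{v'}$. Let $\phi$ be admissible, $|t|,|t'|\le2\lambda$, and let $z,z'$ be within $2w$ of $\ell$. Put $F_1(g)=(\bk^\flat(t,z),g\phi)$ and $F_2(g)=(\bk^\flat(t',z'),g\phi)$. Then
\[
\Big|\sum_{\gamma\in\Lambda}\vartheta(\gamma o)\overline{F_1(\gamma)}F_2(\gamma)-\int_G\vartheta(go)\overline{F_1(g)}F_2(g)\,dg\Big|\le\frac{C\lambda^Ce^{-cR}}{(1+d(z,z'))^2}.
\]
\end{lemma}

\begin{proof}
We use exponential mixing \cite{Rat}: there is $c_1\in(0,1)$ such that
\begin{equation}\label{mixing}
\Big|\int_{\Lambda\backslash G}\varphi_1(x)\varphi_2(xg)\,dx-\int\varphi_1\int\varphi_2\Big|\le Ce^{-c_1d(go,o)}\|\varphi_1\|_{C^1}\|\varphi_2\|_{C^1}.
\end{equation}
Set $c_0=c_1/32$.

\emph{Step 1. Distant points.} We have $|F_1(g)|\le C\lambda^3\Xi(d(go,z))$, and $F_1(g)=0$ if $d(go,z)>2\lambda+1$. The same holds for $F_2$ and $z'$. The orbit $\Lambda o$ is separated, so the sum and the integral of $|F_1F_2|$ are both at most
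\begin{equation}\label{crude}
C\lambda^6\int_{B(z,2\lambda+2)}\Xi(d(p,z))\Xi(d(p,z'))\,dp\le C\lambda^9\,\Xi(d(z,z')),
\end{equation}
by the mean value property of $\Xi$. This proves the lemma when $d(z,z')\ge c_0R$. From now on assume $d(z,z')\le c_0R$. After translating $v,v',z,z'$ by $\Lambda$, we also assume $d(z,o)\le C$. Choose $o_\ell\in\ell$ with $d(o_\ell,o)\le C$.

\emph{Step 2. Distant sources.} Let $p'$ be the point of $v$ nearest to $p$. Since $v$ is convex,
\begin{equation}\label{proj}
d(p,o)\ge d(p,p')+d(p',o_\ell)-C .
\end{equation}
Sorting the points $p$ according to $d(p,p')$ and using \eqref{growth}, we get, for $k\ge0$,
\[
\area(\cN_v\cap B(o,R+k))\le C\sum_{0\le j\le R+2}e^je^{\delta(R+k-j)}\le Ce^{R+\delta k}.
\]
Hence the integral of $\Xi(d(\cdot,z))^2$ over $\cN_v\setminus B(o,(1+c_0)R-1)$ is at most $Ce^{-cR}$. The same is true for $v'$. Put $\theta_o(p)=\Upsilon(d(p,o)-(1+c_0)R)$. By Cauchy--Schwarz, replacing $\vartheta$ with $\vartheta\theta_o$ changes the sum and the integral by at most $C\lambda^Ce^{-cR}$. So it remains to study
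\[
F(g)=(\vartheta\theta_o)(go)\,\overline{F_1(g)}F_2(g).
\]

\emph{Step 3. Regularity of $F$.} Let $g_1,g_2\in G$ lie within $s=e^{-2c_0R}$ of the identity. We claim that
\begin{equation}\label{regular}
\sum_{\gamma\in\Lambda}|F(g_1^{-1}\gamma g_2)-F(\gamma)|\le C\lambda^Ce^{-c_0R}.
\end{equation}
The element $g_1$ moves the points of $B(o,c_0R+C)$ by at most $Ce^{-c_0R}$. We have
\[
F_2(g_1^{-1}\gamma g_2)=(\bk^\flat(t',g_1z'),\gamma g_2\phi),\qquad\|g_2\phi-\phi\|\le Cs\lambda^2,
\]
and a similar formula for $F_1$. The $\Lambda$-translates of a function supported in $B(o,10w)$ are orthogonal. By Bessel's inequality, the restrictions of $F_1$ and $F_2$ to $\Lambda$ therefore change by at most $C\lambda^Ce^{-c_0R}$ in $\ell^2(\Lambda)$.

For the weight, let $v^\circ=v\cap B(o,c_0R+C')$ with $C'$ a large constant. We check that
\begin{equation}\label{trunc}
\theta_v(p)=\Upsilon(d(p,v^\circ)-R)\qquad\text{for }p\in\supp\theta_o .
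\end{equation}
This is clear if $p'\in v^\circ$. Otherwise let $p''$ be the last point of $[o_\ell,p']$ in $v^\circ$. By \eqref{proj},
\[
d(p,p'')\le d(p,p')+d(p',o_\ell)-d(p'',o_\ell)\le R,
\]
so both sides of \eqref{trunc} equal $1$. Now $g_1$ moves $v^\circ$ and $o$ by at most $Ce^{-c_0R}$, and $d(\gamma g_2o,\gamma o)\le Cs$. So $(\theta_v\theta_o)(g_1^{-1}\gamma g_2o)$ differs from $(\theta_v\theta_o)(\gamma o)$ by at most $Ce^{-c_0R}$. The same holds for $v'$, and \eqref{regular} follows.

\emph{Step 4. Mixing.} Let $\varphi\ge0$ be a bump function on the $s$-ball of $G$, with integral $1$ and $\|\varphi\|_{C^1}\le Cs^{-4}$. Let $\varphi_\Lambda$ be its periodization. Unfolding gives
\[
\sum_{\gamma}\iint F(g_1^{-1}\gamma g_2)\varphi(g_1)\varphi(g_2)\,dg_1dg_2=\int_GF(g)\int_{\Lambda\backslash G}\varphi_\Lambda(x)\varphi_\Lambda(xg)\,dx\,dg .
\]
By \eqref{regular}, the left side is $\sum_\gamma F(\gamma)+\cO(\lambda^Ce^{-c_0R})$. Both $\theta_v$ and $\theta_{v'}$ equal $1$ within distance $R$ of $\ell$, so $d(go,o)\ge R-C$ on $\supp F$. By \eqref{mixing} and \eqref{crude}, the right side is $\int_GF+\cO(\lambda^9s^{-8}e^{-c_1R})$. Since $s^{-8}=e^{c_1R/2}$, the lemma follows.
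\end{proof}

\subsection{Bending the regular representation}

\begin{proof}[Proof of Theorem \ref{thm-refocus}]
Set $\eta=\lambda^{-4(A+6)}$ and $U=e^{iLD}$. Choose $R=C_1\log\lambda$, with $C_1=C_1(\Sigma,A)$ so large that the factor $C\lambda^Ce^{-cR}$ in Lemma \ref{lem-equi} is at most $\eta^2\lambda^{-2}$. Then choose $C_A$ so large that the bound of Lemma \ref{lem-escape} is at most $\eta/2$ for $C_A\log\lambda\le L\le\lambda$.

\emph{Step 1. A solution for each piece.} Define operators on $L^2(\HH)$ by
\[
\langle\Theta_vf,f\rangle=\int_G\theta_v(go)|(f,g\phi)|^2dg,\qquad\langle\Theta_v'f,f\rangle=\int_G\theta_v(go)|(f,g\phi')|^2dg .
\]
We have $0\le\Theta_v\le m_\phi(D)\le1$ and $\Theta_v=1_{\cN_v}\Theta_v1_{\cN_v}$. By \eqref{adm}, $(1-\chi(D))\Theta_v^{1/2}$ is negligible. The same statements hold for $\Theta'_v$. Lemma \ref{lem-escape} now gives $\|\Theta_v'^{1/2}U\Theta_v^{1/2}\|\le\eta$. Positive contractions $B,B'$ satisfy $B+B'\le1+\|B'^{1/2}B^{1/2}\|$, so
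\[
Q_v:=1+\eta-\Theta_v-U^*\Theta_v'U\ge0 .
\]
Let $\cH_0=\ell^2(\Lambda)\oplus\ell^2(\Lambda)\oplus L^2(\HH)$, on which $\Lambda$ acts by left translations. Define $\cA_v:L^2(\HH)\to\cH_0$ by
\[
\cA_vf=\Big(\big(\theta_v(\gamma o)^{1/2}(f,\gamma\phi)\big)_{\gamma},\ \big(\theta_v(\gamma o)^{1/2}(Uf,\gamma\phi')\big)_{\gamma},\ Q_v^{1/2}f\Big).
\]
Then $\|\cA_v\|\le C\lambda$, and
\begin{equation}\label{gram}
\|\cA_vf\|^2=(1+\eta)\|f\|^2+\Big(\sum_{g\in\Lambda}-\int_Gdg\Big)\theta_v(go)\Big(|(f,g\phi)|^2+|(Uf,g\phi')|^2\Big).
\end{equation}
We regard $\cH_0$ as the first summand of $\cH=\cH_0\oplus\cH_0$, and we call $\rho_0$ the action of $\Lambda$ on $\cH$. The function $V_v(t,z)=\cA_v\bk(t,z)$ solves the wave equation on $\R\times\HH$, and
\[
\|V_v\|_{C^2}\le C\lambda^4,\qquad V_{\gamma v}(t,\gamma z)=\rho_0(\gamma)V_v(t,z).
\]

\emph{Step 2. Matching across a wall.} Let $v,v'$ share the wall $\ell$, and let $\mathcal S=(-1,L+1)\times\{d(\cdot,\ell)<2w\}$. Define $J_v,J_{v'}:L^2(\mathcal S)\to\cH_0$ by $J_vF=\int_{\mathcal S}FV_v$ and $J_{v'}F=\int_{\mathcal S}FV_{v'}$. These operators are bounded, because $F\mapsto\int_{\mathcal S}F\bk$ has norm at most $(L+2)^{1/2}$. They intertwine the actions of the stabilizer of $\ell$.

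We compute $J_v^*J_v-J_{v'}^*J_{v'}$ from \eqref{gram}, in which the first term cancels. Note that $U\bk(t,z)=\bk(t-L,z)$. By \eqref{flaterror}, replacing $\bk$ with $\bk^\flat$ changes the result by a negligible operator. The kernel is then the sum of two expressions of the kind estimated in Lemma \ref{lem-equi}, one for $\phi$ and one for $\phi'$. Since $\int_{\mathcal S}(1+d(z,z'))^{-2}dt'dz'\le CL$, Schur's test gives
\[
\|J_v^*J_v-J_{v'}^*J_{v'}\|\le\eta^2 .
\]
Lemma \ref{lem-uhl} provides a unitary $W_{vv'}$ on $\cH$, commuting with the stabilizer of $\ell$, such that $Y=W_{vv'}V_{v'}-V_v$ satisfies $\|\int_{\mathcal S}FY\|\le2\eta\|F\|_{L^2}$. Test this on a mollifier of width $s$ and on its derivatives. As $\|Y\|_{C^2}\le C\lambda^4$, we get $\|Y\|_{C^1}\le C(\eta s^{-5/2}+s\lambda^4)$ on $[0,L]\times\{d(\cdot,\ell)\le w\}$. With $s=\eta^{2/7}$,
\begin{equation}\label{match}
\|W_{vv'}V_{v'}-V_v\|_{C^1([0,L]\times\{d(\cdot,\ell)\le w\})}\le C\lambda^4\eta^{2/7}.
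\end{equation}
We make this choice for one wall, and extend it by $W_{v'v}=W_{vv'}^{-1}$ and $W_{\gamma v,\gamma v'}=\rho_0(\gamma)W_{vv'}\rho_0(\gamma)^{-1}$. Then \eqref{match} holds for all adjacent pieces.

\emph{Step 3. The representation.} If $v_0,v_1,\dots,v_k=v$ is a path in the tree, put $\cW_v=W_{v_0v_1}\cdots W_{v_{k-1}v_k}$. This does not depend on the path. Define
\[
\rho(\gamma)=\cW_{\gamma v_0}\rho_0(\gamma).
\]
Concatenating paths gives $\rho(\gamma)\cW_v=\cW_{\gamma v}\rho_0(\gamma)$, and hence $\rho$ is a unitary representation. Let $(\zeta_v)$ be a smooth $\Lambda$-equivariant partition of unity on $\HH$, with $\zeta_v$ supported within distance $w$ of $v$. Then
\[
V=\sum_v\zeta_v\cW_vV_v
\]
is $\rho$-equivariant. Near the wall between $v$ and $v'$ it equals $\cW_v\big(V_v+\zeta_{v'}(W_{vv'}V_{v'}-V_v)\big)$. By \eqref{match},
\begin{equation}\label{waveerror}
\|(\partial_t^2-\Delta^\rho)V(t)\|_{L^2(\Sigma;F^\rho)}\le C\lambda^4\eta^{2/7},\qquad0\le t\le L .
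\end{equation}

\emph{Step 4. The data at times $0$ and $L$.} Let $\delta_1\in\ell^2(\Lambda)$ be the indicator of the identity. Put $e=(\delta_1,0,0)$ and $e'=(0,\delta_1,0)$. For $j=0,1$ let $\kappa_j=(-i\mu)^j\kappa$. Fix $z\in\supp\zeta_v$, and let $f$ be the kernel of $\kappa_j^\flat(D)$ frozen at $z$. Then $f$ is supported in $B(z,w)$, $\|f\|\le C\lambda^2$, and $\partial_t^jV_v(0,z)=\cA_vf+\negl$. We examine the three components of $\cA_vf$.
\begin{itemize}
\item If $(f,g\phi)\ne0$, then $d(go,z)\le3w$, so $\theta_v(go)=1$. The first component is therefore $(\psi_j(\gamma^{-1}z))_\gamma$, where $\psi_j=\kappa_j^\flat(D)\phi$.
\item Since $f=\chi(D)1_{\cN_v}f+\negl$, the second component has norm at most $\|\phi'\|\|1_{\cN_v}Uf\|\le C\lambda^3\eta$.
\item By the first item, $\langle\Theta_vf,f\rangle=\langle m_\phi(D)f,f\rangle$, which equals $\|f\|^2+\negl$ by \eqref{adm}. The third component thus has norm at most $C\lambda^2\eta^{1/2}$.
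\end{itemize}
If $\psi_j(\gamma^{-1}z)\ne0$, then $z$ lies in $\gamma v_0$ at distance more than $w$ from every wall, so $\zeta_{\gamma v_0}(z)=1$. Using $\cW_{\gamma v_0}\rho_0(\gamma)=\rho(\gamma)$ and \eqref{commute}, we obtain
\[
\partial_t^jV(0)=\kappa_j(D_\rho)P_\rho(\phi,e)+\cO(\lambda^3\eta^{1/2}).
\]
At time $L$ we have $\partial_t^jV_v(L,z)=\cA_vU^*f+\negl$, and the first two components exchange roles. Therefore
\[
\partial_t^jV(L)=\kappa_j(D_\rho)P_\rho(\phi',e')+\cO(\lambda^3\eta^{1/2}).
\]

Finally, $V_+=(D_\rho+i\partial_t)V$ satisfies $(i\partial_t-D_\rho)V_+=-(\partial_t^2-\Delta^\rho)V$. By \eqref{waveerror} and Duhamel's formula,
\[
\|V_+(L)-e^{-iLD_\rho}V_+(0)\|\le C\lambda^5\eta^{2/7}.
\]
Apply $\chi(D_\rho)/(2D_\rho)$ and insert the data at times $0$ and $L$. The total error is at most $C\lambda^5\eta^{2/7}\le\lambda^{-A}$.
\end{proof}

\subsection{Gaussian packets}\label{sec-packets}

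\begin{definition}\label{def-packet}
A \emph{Gaussian packet} centered at $o$ is a family $\psi=\lambda^{1/2}ae^{i\lambda\Phi}$ with $a\in C_0^\infty(B(o,w))$, such that $a$ and $\Phi$ are bounded in $C^\infty$ uniformly in $\lambda$, and
\[
|a(o)|\ge c,\qquad\operatorname{Im}\Phi(o)=0,\qquad\operatorname{Im}\Phi\ge c\,d(\cdot,o)^2\ \text{ near }\supp a
\]
for some $c>0$. We also require the real covector $d\Phi(o)$ to have length $\tau_0\in[0.9,1.1]$. We write $\mu_0=\lambda\tau_0$ and $y=(\mu-\mu_0)/\sqrt\lambda$.
\end{definition}

Note that $\|\psi\|\asymp1$, and that $\overline\psi$ is a Gaussian packet with the same $\mu_0$.

\begin{lemma}\label{lem-packet}
Let $\psi$ be a Gaussian packet.
\begin{itemize}
\item[(a)] For $|y|\ge\log\lambda$ we have $m_\psi=\rapid$. This does not use the lower bound on $|a(o)|$.
\item[(b)] There are $b_0,b_1\asymp1$ such that, for every $J$ and for $|y|\le\log\lambda$,
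\[
m_\psi(\mu)=\lambda^{-3/2}e^{-b_1y^2}\big(b_0+\lambda^{-1/2}p_J(y)\big)+\cO(\lambda^{-J}).
\]
Here $p_J$ is a polynomial whose degree and coefficients are bounded in $\lambda$. The remainder estimate also holds for the first $J$ derivatives.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\widetilde\mu=(\mu^2-1/4)^{1/2}$. By Helgason's Plancherel formula \cite{Hel}, $m_\psi(\mu)$ is a constant multiple of $\int_{S^1}|\widehat\psi(\mu,\omega)|^2d\omega$, where
\[
\widehat\psi(\mu,\omega)=\int\psi(z)e^{(1/2-i\widetilde\mu)\mathsf b_\omega(z)}dz .
\]
The Busemann function satisfies $\mathsf b_\omega(z)=z\cdot\omega+\cO(|z|^2)$ in normal coordinates at $o$. For $\mu\ge C\lambda$, integration by parts gives (a). For $\mu\le C\lambda$, put
\[
z=\lambda^{-1/2}x,\qquad\xi=\lambda^{-1/2}\big(\widetilde\mu\omega-\lambda\,d\Phi(o)\big).
\]
The region $|x|\ge\lambda^{1/16}$ contributes negligibly. Elsewhere, the $x$-gradient of the phase $\lambda\Phi-\widetilde\mu\mathsf b_\omega$ is $-\xi+\cO(|x|)$. So $\widehat\psi$ is negligible when $|\xi|\ge\lambda^{1/8}$.

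For $|\xi|\le\lambda^{1/8}$, Taylor's formula writes the phase as
\[
\lambda\Phi(o)-x\cdot\xi+\tfrac12Qx\cdot x,\qquad\operatorname{Im}Q=\operatorname{Im}\Phi''(o)>0,
\]
plus terms $\lambda^{-j/2}$, $j\ge1$, times polynomials of degree at most $j+2$ in $(x,\xi)$. Expand the exponential of these terms and the amplitude to a high finite order, and compute the Gaussian integrals. This gives
\[
|\widehat\psi|^2=\lambda^{-1}e^{-Q_1(\xi)}\big(b+\lambda^{-1/2}p(\xi)\big)+\cO(\lambda^{-J}),
\]
with $Q_1$ uniformly positive definite, $b\asymp|a(o)|^2$ and $p$ a polynomial. Let $\lambda^{-1/2}\omega'$ be the angle from $d\Phi(o)$ to $\omega$. Then $\xi=(y,\tau_0\omega')$, up to a similar expansion in powers of $\lambda^{-1/2}$. Expanding again and integrating in $\omega'$ yields the formula in (b), and the rest of (a).

On the range in (b), each derivative of $m_\psi$ and of the main term is bounded by a fixed power of $\lambda$. The remainder can be made $\cO(\lambda^{-J'})$ for any $J'$. Interpolation then bounds its derivatives.
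\end{proof}

Fix $\chi_*\in C_0^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and put $\chi_0(\mu)=\chi_*(y/\log\lambda)$. By Lemma \ref{lem-packet}(a) and \eqref{commute}, in every Sobolev norm and for every $\rho$,
\begin{equation}\label{localized}
(1-\chi_0(D_\rho))P_\rho(\psi,e)=\negl\|e\|.
\end{equation}

\begin{corollary}\label{cor-refocus}
Let $\psi$ be a Gaussian packet. Let $\fs$ be slow, with $|\fs|\le1$ everywhere and $|\fs|=1$ for $|y|\le\log\lambda$. If $C_{A+1}\log\lambda\le L\le\lambda$, then for large $\lambda$ there are $\rho$ and orthonormal $e,e'$ with
\[
\big\|e^{-iLD_\rho}\fs(D_\rho)P_\rho(\psi,e)-P_\rho(\overline\psi,e')\big\|\le\lambda^{-A}.
\]
\end{corollary}

\begin{proof}
Let $y_0=(K\log\lambda)^{1/2}$ with $K$ a large constant. Put $\chi_1=\chi_*(y/y_0)$ and $\chi_2=\chi_*(y/(2y_0))$. On $\supp\chi_2$, Lemma \ref{lem-packet}(b) shows that $\lambda^{3/2}e^{b_1y^2}m_\psi$ is bounded below, with all its $y$-derivatives bounded. Hence
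\[
\kappa=\chi_1m_\psi^{1/2}\qquad\text{and}\qquad q=\chi_2m_\psi^{-1/2}
\]
are slow, and $|\kappa|\le1$. The functions $\phi=(q\fs)^\flat(D)\psi$ and $\phi'=q^\flat(D)\overline\psi$ are supported in $B(o,2w)$. Both have spectral density $\chi_2^2+\rapid$. After multiplication by a constant $1-\negl$, they are admissible. Theorem \ref{thm-refocus} gives
\[
\big\|\chi_1(D_\rho)\big(e^{-iLD_\rho}\fs(D_\rho)P_\rho(\psi,e)-P_\rho(\overline\psi,e')\big)\big\|\le2\lambda^{-A-1}.
\]
By \eqref{commute} and Lemma \ref{lem-packet},
\[
\|(1-\chi_1(D_\rho))P_\rho(\psi,e)\|=\|(1-\chi_1^\flat(D))\psi\|+\negl\le\lambda^{-A-1}
\]
if $K$ is large enough. The same holds for $\overline\psi$, and the corollary follows.
\end{proof}

Theorem \ref{thm-refocus-intro} follows by taking $\fs=\chi_0$, replacing $A$ with $A+1$, and using \eqref{localized}.

\section{Reflection by a totally geodesic surface}\label{sec-collar}

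From now on Assumption H is in force. We write $\Gamma=\pi_1(M)$, fix a lift $\widetilde\Sigma\cong\HH$ of $\Sigma$ in the universal cover $\widetilde M$, and let $\Lambda\subset\Gamma$ be its stabilizer. Given $A$, we fix $\varepsilon\in(0,1)$ with
\begin{equation}\label{eps}
(8\varepsilon)^{-1}>C_{A+3},
\end{equation}
where $C_{A+3}$ comes from Theorem \ref{thm-refocus} for the surface $\Sigma$.

\subsection{The metric}

On a collar $\{|r|<2r_\sharp\}$ of $\Sigma$, as thin as we please, $g_0=dr^2+\cosh^2r\,g_\Sigma$. For small $r_*>0$,
\[
\varepsilon\sinh(\varepsilon r_*)<\frac{\cosh r_\sharp-\cosh(\varepsilon r_*)}{r_\sharp-r_*}<\sinh r_\sharp .
\]
So there is a smooth even function $f$ with $f''>0$ such that
\[
f(r)=\cosh(\varepsilon r)\ \text{ for }|r|\le r_*,\qquad f(r)=\cosh r\ \text{ for }|r|\ge r_\sharp .
\]
Let $g=dr^2+f(r)^2g_\Sigma$ on the collar and $g=g_0$ elsewhere. On the collar, the sectional curvatures lie between $-f''/f$ and $-(1+f'^2)/f^2$, so they are negative. The surface $\Sigma$ remains totally geodesic and keeps its hyperbolic metric.

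A unit speed geodesic $(r,z)$ in the collar of $\widetilde\Sigma$ has the conserved quantity $\tau=f^2|\dot z|$, and $\dot r^2+\tau^2f^{-2}=1$. The point $z$ moves along a geodesic of $\HH$.

\subsection{A homoclinic geodesic}

The group $\Lambda$ acts freely and properly discontinuously on $S^2\setminus\partial\widetilde\Sigma$, where $S^2=\partial\widetilde M$. Choose a closed disc $\mathcal D$ in this set which is disjoint from all its nontrivial $\Lambda$-translates. Take two loxodromic elements of $\Gamma$ with four distinct fixed points inside $\mathcal D$. High powers $\alpha,\beta$ of them generate a Schottky group whose nontrivial elements map $S^2\setminus\mathcal D$ into $\mathcal D$. The ping-pong lemma gives
\begin{equation}\label{free}
\Gamma_0:=\langle\Lambda,\alpha\rangle=\Lambda*\langle\alpha\rangle,\qquad\langle\Gamma_0,\beta\rangle=\Gamma_0*\langle\beta\rangle .
\end{equation}

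Choose $\xi_1,\xi_2\in\partial\widetilde\Sigma$ in different $\Lambda$-orbits. Let $\widetilde\sigma$ be the $g$-geodesic from $\xi_1$ to $\alpha\xi_2\in\mathcal D$, and let $\sigma$ be its projection to $M$. The distance from $\widetilde\sigma(t)$ to $\widetilde\Sigma$ is convex and tends to $0$ as $t\to-\infty$. Since $\widetilde\sigma$ does not lie in $\widetilde\Sigma$, this distance is positive and increasing. In the same way, the distance to $\alpha\widetilde\Sigma$ decreases to $0$ as $t\to+\infty$. Thus $\cK=\Sigma\cup\sigma$ is compact and has measure zero.

We call the negative end of $\widetilde\sigma$ \emph{end 1}, and the positive end of $\alpha^{-1}\widetilde\sigma$ \emph{end 2}. Both lie in the collar of $\widetilde\Sigma$ and have $\tau=1$. Let $r_i=\pm r$ be the coordinate that is positive on end $i$. Let $o_i(r)\in\HH$ be the base point of end $i$ at the level $r_i=r$.

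If $\gamma o_1(r)=o_2(r)$ for one $\gamma\in\Lambda$ and two values of $r$, then $\gamma\xi_1=\xi_2$, which is excluded. So, for all but countably many $r$, the points $o_1(r)$ and $o_2(r)$ have different images in $\Sigma$. Given a neighborhood $\cU$ of $\cK$, we fix such a value $r_0<r_*/2$ with $\{|r|\le r_0\}\subset\cU$. Constants may now depend on all these choices.

\begin{lemma}\label{lem-geodesic}
For large $\lambda$ there is a geodesic $\widetilde\sigma_\lambda$, converging to $\widetilde\sigma$ on compact time intervals, such that $\tau=1+\lambda^{-1/8}$ both in the collar of $\widetilde\Sigma$ and in the collar of $\alpha\widetilde\Sigma$.
\end{lemma}

\begin{proof}
The values $\tau_1,\tau_2$ of $\tau$ in the two collars are smooth functions on the space of geodesics near $\widetilde\sigma$. Their differentials are nonzero, because $\tau=f(1-\dot r^2)^{1/2}$ and $0<|\dot r|<1$ on the two ends. The tangent space at $\widetilde\sigma$ is the sum $E_s\oplus E_u$ of the stable and unstable spaces. Geodesics asymptotic to $\widetilde\sigma$ in the past have $\tau_1=1$, so $d\tau_1$ vanishes on $E_u$. Likewise $d\tau_2$ vanishes on $E_s$. Hence $d\tau_1$ and $d\tau_2$ are independent, and the implicit function theorem applies.
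\end{proof}

\subsection{The reflection coefficient}

Let $\rho$ be a unitary representation of $\Gamma$, and put $E=\lambda^2+\varepsilon^2$. On $\{|r|\le r_*\}$, write a section of $F^\rho$ as $u=f^{-1}Y(r)$, with $Y(r)\in L^2(\Sigma;F^\rho)$. Then $\|u\|^2=\int\|Y(r)\|^2dr$ and
\begin{equation}\label{separate}
(\Delta^\rho+E)u=f^{-1}\big(Y''+\lambda^2Y-f^{-2}D_\rho^2Y\big),
\end{equation}
where $D_\rho$ acts on $\Sigma$. We are led to the P\"oschl--Teller equation
\begin{equation}\label{ode}
\mathsf y''+\big(\lambda^2-\mu^2\cosh^{-2}(\varepsilon r)\big)\mathsf y=0,\qquad r\in\R .
\end{equation}
From now on $\mu_0=\lambda(1+\lambda^{-1/8})$, and $\mu$ ranges over the \emph{window} $\supp\chi_0$. Thus $|\mu-\mu_0|\le2\sqrt\lambda\log\lambda$.

Let $\mathsf y_\pm(r,\mu)$ be the solutions asymptotic to $e^{\pm i\lambda r}$ as $r\to+\infty$. For fixed $\eta>0$ and large $\lambda$, there is no turning point in $[\eta,\infty)$. The WKB method \cite[Chapter 10]{Olv} gives, in $C^1$ on compact subsets of $(0,\infty)$,
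\begin{equation}\label{wkb}
\mathsf y_\pm=a_\pm(r,\mu/\lambda)\,e^{\pm i\lambda\Psi(r,\mu/\lambda)}+\negl,\qquad\partial_r\Psi(r,\tau)=\big(1-\tau^2\cosh^{-2}(\varepsilon r)\big)^{1/2}.
\end{equation}
Here $\Psi$ is smooth for $\tau$ near $1$, the amplitudes $a_+=\overline{a_-}$ are bounded in $C^\infty$, and $a_\pm=(\partial_r\Psi)^{-1/2}+\cO(\lambda^{-1})$.

Put $k=\lambda/\varepsilon$ and $\nu=(\mu^2/\varepsilon^2-1/4)^{1/2}$. By \cite[\S25, Problem 4]{LL}, equation \eqref{ode} has the solution
\begin{equation}\label{scatter}
\mathsf y_*(r,\mu)=\mathsf y_-(r,\mu)+\fr\,\mathsf y_+(r,\mu)=\mathfrak t\,\mathsf y_+(-r,\mu),
\end{equation}
where, with $\boldsymbol\Gamma$ denoting Euler's function,
\[
\fr=\frac{\boldsymbol\Gamma(ik)\,\boldsymbol\Gamma(\frac12-ik+i\nu)\,\boldsymbol\Gamma(\frac12-ik-i\nu)}{\boldsymbol\Gamma(-ik)\,\boldsymbol\Gamma(\frac12+i\nu)\,\boldsymbol\Gamma(\frac12-i\nu)},\qquad|\mathfrak t|^2=1-|\fr|^2=\frac{\sinh^2\pi k}{\sinh^2\pi k+\cosh^2\pi\nu}.
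\]
On the window, $\nu-k\asymp\lambda^{7/8}$. So $\mathfrak t$ is negligible, and $\mathsf y_*$ is negligible in $C^1$ on compact subsets of $(-\infty,0)$. Define
\[
S(\mu)=\fr(\mu)\,\frac{\mathsf y_+(r_0,\mu)}{\mathsf y_-(r_0,\mu)} .
\]
The next lemma says that reflection acts as a long propagation along $\Sigma$.

\begin{lemma}\label{lem-delay}
There are $L=(8\varepsilon)^{-1}\log\lambda+\cO(1)$ and a slow multiplier $\fs$ with $|\fs|=\chi_0$ such that $\chi_0S=e^{-iL\mu}\fs+\negl$.
\end{lemma}

\begin{proof}
By \eqref{wkb}, $S=e^{i\Phi_S}+\negl$ on the window, where
\[
\Phi_S=\arg\fr+2\lambda\Psi(r_0,\mu/\lambda)+2\arg a_+(r_0,\mu/\lambda).
\]
The $j$-th derivative of the last two terms is $\cO(\lambda^{1-j})$. Up to a function of $k$,
\[
\arg\fr=\arg\boldsymbol\Gamma\big(\tfrac12+i(\nu-k)\big)-\arg\boldsymbol\Gamma\big(\tfrac12+i(\nu+k)\big).
\]
Stirling's expansion gives $\frac{d}{dx}\arg\boldsymbol\Gamma(\frac12+ix)=\log x+\cO(x^{-2})$, and it may be differentiated. Therefore
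\[
\Phi_S'=-\frac1\varepsilon\log\frac{\nu+k}{\nu-k}+\cO(1)=-\frac{\log\lambda}{8\varepsilon}+\cO(1),\qquad\Phi_S^{(j)}=\cO(\lambda^{-7(j-1)/8})\quad(j\ge2).
\]
Put $L=-\Phi_S'(\mu_0)$ and $\fs=\chi_0e^{i(\Phi_S+L\mu)}$. On the window, $\Phi_S'+L=\cO(\lambda^{-3/8}\log\lambda)$. Hence $\fs$ is slow.
\end{proof}

\section{Quasimodes on flat Hilbert bundles}\label{sec-quasi}

In this section we join a Gaussian beam along $\widetilde\sigma_\lambda$ to the reflected solutions of Section \ref{sec-collar}.

\subsection{The beam and its defect}

Consider the segment of $\widetilde\sigma_\lambda$ that starts at distance $r_0/4$ from $\widetilde\Sigma$ and ends at distance $r_0/4$ from $\alpha\widetilde\Sigma$. The Gaussian beam construction \cite{Ral} gives
\[
b=\lambda^{1/2}ae^{i\lambda\Phi},\qquad(\Delta_g+E)b=\negl,
\]
along this segment, with $a$ supported in an arbitrarily thin fixed tube around it. The functions $a,\Phi$ are bounded in $C^\infty$. On the segment, $\Phi$ is real, $d\Phi$ is the unit tangent covector, and $|a|\ge c$. Also $\operatorname{Im}\Phi$ is at least $c$ times the squared distance to the geodesic. These bounds are uniform because the segments converge.

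In the collar of $\widetilde\Sigma$, put $b_1=\overline b$ and $b_2=b\circ\alpha$. Both are incoming: if the tube is thin, the real part of the phase of $b_i$ has $r_i$-derivative at most $-c$ for $r_0/3\le r_i\le2r_0$. For such $r_i$, the slice $fb_i(r_i,\cdot)$ is a Gaussian packet. By Lemma \ref{lem-geodesic}, its central frequency is $\mu_0$. Put
\[
\psi_i=fb_i|_{r_i=r_0}.
\]
We take the tube so thin that it projects into $\cU$, and that the supports of $\psi_1,\psi_2$ have disjoint images in $\Sigma$.

Let $\rho$ be a unitary representation of $\Gamma_0$, and let $e,e'$ be two vectors. Set
\[
(e_1,e_1')=(e,e'),\qquad(e_2,e_2')=(\rho(\alpha)^{-1}e',\rho(\alpha)^{-1}e).
\]
With $L,\fs$ from Lemma \ref{lem-delay}, define the \emph{defect} $\fd$ and the \emph{size} $\fn$ by
\begin{equation}\label{defect}
\fd^2=\sum_{i=1}^2\big\|P_\rho(\fs_L^\flat(D)\psi_i,e_i)-P_\rho(\overline{\psi_i},e_i')\big\|^2,\qquad\fn^2=\|e\|^2+\|e'\|^2 .
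\end{equation}
The functions in \eqref{defect} have compact support. So $\fd^2$ is a fixed finite linear combination of matrix coefficients $\langle\rho(\gamma)x,x'\rangle$, with $\gamma\in\Gamma_0$ and $x,x'\in\{e,e'\}$.

\begin{proposition}\label{prop-rep}
For large $\lambda$ there are a unitary representation $\rho$ of $\Gamma_0$ and unit vectors $e,e'$ with $\fd<2\lambda^{-A-2}\fn$.
\end{proposition}

\begin{proof}
By \eqref{eps}, $C_{A+3}\log\lambda\le L\le\lambda$ for large $\lambda$. Apply Corollary \ref{cor-refocus} to $\psi_i$, with $A+2$ in place of $A$. It gives representations $\rho_i$ of $\Lambda$ and orthonormal pairs $(e_i,e_i')$. Let $\Lambda$ act by $\rho_1\oplus\rho_2$. By \eqref{free} we may choose $\rho(\alpha)$ freely. We take a unitary with $\rho(\alpha)e_2=e_1'$ and $\rho(\alpha)e_2'=e_1$. Now use $(e,e')=(e_1,e_1')$, together with \eqref{flaterror} and \eqref{commute}.
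\end{proof}

\subsection{Construction of the quasimode}

\begin{proposition}\label{prop-quasi}
Let $\rho$ be any unitary representation of $\Gamma$, and let $e,e'$ be vectors. There is $u\in C^\infty(M;F^\rho)$, supported in $\cU$, such that:
\begin{itemize}
\item[(a)] $\|(\Delta^\rho+E)u\|\le C\lambda\fd+\negl\fn$;
\item[(b)] for every $\eta>0$ and all large $\lambda$, the norm of $u$ on $\{d(\cdot,\Sigma)\ge\eta\}$ is at most $C_\eta\fn$;
\item[(c)] $\|u\|\ge N(\lambda)\fn$, where $N(\lambda)\to\infty$ as $\lambda\to\infty$.
\end{itemize}
The constants and the function $N$ do not depend on $\rho,e,e'$.
\end{proposition}

\begin{proof}
Let $\zeta_0$ be smooth, equal to $0$ for $r\le r_0/2$ and to $1$ for $r\ge r_0$. On the tube, put
\[
\mathbf b=\zeta_0(d(\cdot,\widetilde\Sigma))\,\zeta_0(d(\cdot,\alpha\widetilde\Sigma))\,\big(\overline b\,e+b\,e'\big),\qquad u_0=\sum_{\gamma\in\Gamma}\rho(\gamma)\,\mathbf b\circ\gamma^{-1}.
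\]
Only boundedly many translates of the tube overlap, so $\|u_0\|\le C\fn$. On the collar define
\[
Y_i(r)=\frac{\mathsf y_*(r,D_\rho)}{\mathsf y_-(r_0,D_\rho)}\chi_0(D_\rho)P_\rho(\psi_i,e_i),\qquad u_i=\big(1-\zeta_0(|r|)\big)f^{-1}Y_i(r_i).
\]
We set $u=u_0+u_1+u_2$. This section is smooth and supported in $\cU$. Statement (b) follows from \eqref{wkb} and \eqref{scatter}.

\emph{Step 1. The beam in the collar.} We claim that, for every vector $x$, in $C^1([r_0/2,r_0])$,
\begin{equation}\label{incoming}
P_\rho(fb_i(r,\cdot),x)=\frac{\mathsf y_-(r,D_\rho)}{\mathsf y_-(r_0,D_\rho)}\chi_0(D_\rho)P_\rho(\psi_i,x)+\negl\|x\|.
\end{equation}
The same holds with $\overline{b_i},\overline{\psi_i},\mathsf y_+$ in place of $b_i,\psi_i,\mathsf y_-$.

Let $\|x\|=1$ and call the left side $Z(r)$. By \eqref{separate}, $Z$ solves \eqref{ode} with $\mu=D_\rho$ on $[r_0/3,2r_0]$, up to a negligible error. By \eqref{localized}, $Z$ and $Z'$ are spectrally localized to the window, up to a negligible error. Variation of constants gives
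\[
Z(r)=\mathsf y_-(r,D_\rho)X_-+\mathsf y_+(r,D_\rho)X_++\negl,
\]
where $X_\pm$ are bounded and spectrally supported in the window.

Multiply by a nonzero $\varphi\in C_0^\infty((r_0/2,r_0))$, and project onto positive frequencies in $r$. By non-stationary phase, the projections of $\varphi Z$ and $\varphi\mathsf y_-$ are negligible, since $b_i$ and $\mathsf y_-$ are incoming. The projection of $\varphi\mathsf y_+(\cdot,\mu)$ has norm at least $c$, uniformly in $\mu$. The spectral theorem shows that $X_+$ is negligible. Setting $r=r_0$ identifies $X_-$, and \eqref{incoming} follows. The conjugate case is symmetric.

\emph{Step 2. Proof of} (a). The functions $f^{-1}Y_i$ solve the equation exactly, and $b$ solves it up to a negligible error. So only the commutators with the cutoffs matter. Those on $\{-r_0\le r_i\le-r_0/2\}$ are negligible, by \eqref{scatter}.

Near $\widetilde\Sigma$ we have $\overline be+be'=b_1e_1+\overline{b_1}e_1'$. Near $\alpha\widetilde\Sigma$ we have $\rho(\alpha)^{-1}(\overline be+be')\circ\alpha=b_2e_2+\overline{b_2}e_2'$. Hence the remaining terms are $f^{-1}[\partial_r^2,\zeta_0](Z_i-Y_i)$ on $\{r_0/2\le r_i\le r_0\}$, where
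\[
Z_i(r)=P_\rho(fb_i(r,\cdot),e_i)+P_\rho(f\overline{b_i}(r,\cdot),e_i').
\]
By \eqref{incoming} and \eqref{scatter}, the incoming parts cancel:
\[
Z_i-Y_i=\frac{\mathsf y_+(r,D_\rho)}{\mathsf y_+(r_0,D_\rho)}\Big(\chi_0(D_\rho)P_\rho(\overline{\psi_i},e_i')-(\chi_0S)(D_\rho)P_\rho(\psi_i,e_i)\Big)+\negl\fn .
\]
By Lemma \ref{lem-delay} and \eqref{localized}, the expression in parentheses has norm at most $\fd+\negl\fn$. On the window, the multiplier in front of it is $\cO(1)$ and its $r$-derivative is $\cO(\lambda)$. This proves (a).

\emph{Step 3. Proof of} (c). Fix $\eta\in(0,r_0/2)$. By \eqref{wkb}, as $\lambda\to\infty$ and uniformly on the window,
\[
\int_\eta^{r_0/2}\Big|\frac{\mathsf y_*(r,\mu)}{\mathsf y_-(r_0,\mu)}\Big|^2dr\longrightarrow I(\eta):=2\tanh(\varepsilon r_0)\int_\eta^{r_0/2}\frac{dr}{\tanh(\varepsilon r)}.
\]
If $r_1=r_2$, then $Y_1+Y_2$ is one multiplier applied to $P_\rho(\psi_1,e_1)+P_\rho(\psi_2,e_2)$. The two summands have disjoint supports, so this section has norm at least $c\fn$. If $r_1=-r_2$, then $u_1$ is negligible on $\{r_2\ge\eta\}$ and $u_2$ is negligible on $\{r_1\ge\eta\}$. In both cases, for large $\lambda$,
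\[
\|u\|\ge\big(cI(\eta)^{1/2}-C\big)\fn ,
\]
with $c,C$ independent of $\eta$. Since $I(\eta)\to\infty$ as $\eta\to0$, we obtain (c).
\end{proof}

\section{Proof of non-observability}\label{sec-proof}

It remains to replace the flat bundles with covers. We use the following known result.

\begin{theorem}[Property FD]\label{thm-fd}
Let $\Gamma$ be the fundamental group of a closed hyperbolic three-manifold. Every unitary representation of $\Gamma$ on an infinite-dimensional separable Hilbert space is a pointwise strong limit of unitary representations on that space which factor through finite quotients of $\Gamma$.
\end{theorem}

Property FD was introduced by Lubotzky and Shalom \cite{LS}. Bowen and Tucker-Drob \cite[Theorem 1.4 and the comments around it]{BTD} prove the stronger property MD for virtually fibered closed hyperbolic three-manifolds. Agol \cite{Ago} proved that all closed hyperbolic three-manifolds virtually fiber. See also \cite[\S6.1]{FW}.

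For a subgroup $\Gamma'\subset\Gamma$, the non-commutative Bloch transform \cite[\S2.2]{FGW} identifies $L^2(\Gamma'\backslash\widetilde M)$ with the $L^2$ sections of the flat bundle associated with $\ell^2(\Gamma/\Gamma')$. It is unitary, it intertwines the Laplacians, and it respects multiplication by functions on $M$.

\begin{proof}[Proof of Theorem \ref{thm-quasi}]
Fix $\cU$ and a large $\lambda$. Induce the representation of Proposition \ref{prop-rep} from $\Gamma_0$ to $\Gamma$. The induced representation contains the original one as a $\Gamma_0$-subrepresentation, so it has vectors with $\fd<2\lambda^{-A-2}\fn$. This strict inequality involves finitely many matrix coefficients. By Theorem \ref{thm-fd}, it also holds in a representation of a finite quotient $\Gamma/\Gamma_\lambda$.

Put $H_\lambda=\Gamma_0\cap\Gamma_\lambda$. Restricted to $\Gamma_0$, the last representation embeds in a multiple of $\ell^2(\Gamma_0/H_\lambda)$. Both $\fd^2$ and $\fn^2$ are additive over direct sums. So there are $e,e'\in\ell^2(\Gamma_0/H_\lambda)$ with $\fd<2\lambda^{-A-2}\fn$, and in particular $\fn>0$.

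Let $\Gamma'\subset\Gamma$ be any subgroup with
\begin{equation}\label{intersect}
\Gamma'\cap\Gamma_0=H_\lambda .
\end{equation}
Then $\ell^2(\Gamma/\Gamma')$ contains $\ell^2(\Gamma_0/H_\lambda)$ as a $\Gamma_0$-subrepresentation. Apply Proposition \ref{prop-quasi} and the Bloch transform, and normalize. We obtain a function $u$ on $\Gamma'\backslash\widetilde M$, of norm one and supported above $\cU$, with
\[
\|(\Delta_g+\lambda^2+\varepsilon^2)u\|\le C\lambda^{-A-1}.
\]
Its norm above $\{d(\cdot,\Sigma)\ge\eta\}$ is at most $C_\eta/N(\lambda)$. Taking $\Gamma'=\Gamma_\lambda$, and renaming $(\lambda^2+\varepsilon^2)^{1/2}$ as $\lambda$, proves (a).

For (b), choose neighborhoods $\cU_j$ shrinking to $\cK$. For each $j\ge1$ run the construction for $\cU_j$, at a frequency $\lambda_j\ge j$ so large that the norm above $\{d(\cdot,\Sigma)\ge1/j\}$ is at most $1/j$. The group $\Gamma_0$ does not depend on $j$. Let $H_j\subset\Gamma_0$ be the subgroup obtained, and put
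\[
\Gamma_X=\langle\beta^jH_j\beta^{-j}:j\ge1\rangle,\qquad X=\Gamma_X\backslash\widetilde M .
\]
By \eqref{free}, the groups $\beta^j\Gamma_0\beta^{-j}$ generate their free product. Hence $\beta^{-j}\Gamma_X\beta^j\cap\Gamma_0=H_j$ for each $j$, which is \eqref{intersect}. Conjugate subgroups define isomorphic covers, so $X$ carries all the quasimodes. No nontrivial power of $\beta$ lies in $\Gamma_X$, so $X$ is non-compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-obs}]
Take $g,\cK,X$ from Theorem \ref{thm-quasi}, for any $A\ge1$. If $\overline\Omega\cap\cK=\varnothing$, then for large $j$ the $j$-th quasimode $u$ on $X$ vanishes on $\pi^{-1}(\Omega)$. Let $\lambda$ be its frequency. Duhamel's formula gives $\|e^{it\Delta_g}u-e^{-it\lambda^2}u\|\le t\lambda^{-A}$, and therefore
\[
\int_0^T\|e^{it\Delta_g}u\|^2_{L^2(\pi^{-1}(\Omega))}\,dt\le\tfrac13T^3\lambda^{-2A},\qquad\|u\|=1 .
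\]
Letting $j\to\infty$ contradicts \eqref{obs}. The same computation on the covers $M_\lambda$, with $\cU=M\setminus\overline\Omega$, shows that their observability constants are at least $3T^{-3}\lambda^{2A}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Let $u$ be one of the quasimodes on $X$ that vanish above $\Omega$, and put $h=\lambda^{-1}$. Then $\|(-h^2\Delta_g-I)u\|\le h^{A+2}$, which proves (a).

For (b), the function $e^{-i\lambda t}u$ solves the damped wave equation with a source of norm at most $\lambda^{-A}$. Its energy is at least $c\lambda^2$, and its data have $H^2\times H^1$ norm at most $C\lambda^2$. By the energy inequality, the exact solution with the same data has energy at least $c\lambda^2$ for $0\le t\le c\lambda^{A+1}$. This is incompatible with exponential decay as $\lambda\to\infty$.

For (c), if $(M,g)$ is observable from $\Omega$ in some time $T$, then Theorem \ref{thm-obs} shows that this property does not lift to $X$.
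\end{proof}

\end{document}
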